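# Limit laws for a Lévy process normalised by its maximal jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Lévy process $X$ with jumps of either sign, we determine exactly when $|X_t|/\sup_{0<s\le t}|\Delta X_s|$ has a limit in distribution, finite or not, as $t\downarrow0$ or $t\to\infty$. Either the limit is $1$ and the Lévy tail is slowly varying, or the limit is $\infty$, or $X$ is attracted without centering to a stable law of index less than $2$. No symmetry, tail balance, continuity or moment condition is assumed, and any fixed number of large jumps may first be removed. We also find all finite limits of $X_t/\sup_{0<s\le t}\Delta X_s$, and deduce the converse of Darling's theorem for random walks with steps of both signs.

## 1. Introduction

We compare a Lévy process $X$ with the largest jump it has made by time $t$. Buchmann, Fan and Maller [5] characterised the two extreme possibilities as $t\downarrow0$: that $X_t$ is asymptotically equal to this jump ([5], Theorems 2 and 3), and that it is of larger order ([5], Theorems 7 and 8). Here we ask only that the ratio have *some* limit in distribution, and we find the processes for which it does.

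The question originates with random walks. Darling [7] showed that the ratio of a sum to its largest term converges when the summands have a slowly varying tail or are attracted to a stable law. Arov and Bobrov [1] extended this to trimmed sums. For nonnegative summands, converses are due to Breiman [4] and Bingham and Teugels [3]. Degenerate limits were studied by Maller and Resnick [15] and Kesten and Maller [12], and large deviations by Horváth and Shao [9]. When a signed sum is divided instead by the root of the sum of squares, the converse was conjectured by Logan, Mallows, Rice and Shepp [14] and proved by Chistyakov and Götze [6]. Our main theorem is its counterpart for the maximum norm.

For Lévy processes, the closest result is that of Kevei and Mason [13]. They give necessary and sufficient conditions for convergence of a trimmed *driftless subordinator* divided by its largest remaining jump. Ipsen, Kevei and Maller [10] allow jumps of both signs, but assume stable attraction and deduce convergence. We know of no earlier converse for nondegenerate limits when the jumps have both signs. That converse is the new part of this paper.

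The Tauberian argument for subordinators rests on a monotonicity that is lost for signed jumps, and taking the modulus mixes the two tails of the ratio. As in Mercerian theory ([2], Chapter 5), we pass to rescaled limits, for which the law of the ratio does not depend on $t$. We show that this independence restores the monotonicity. The first singularity of the moment generating function then forces stability.

Section 2 puts the representation of [5] in the form we need. Section 3 treats jumps largest in modulus, and Section 4 treats positive jumps. Section 5 concerns random walks.

## 2. Distributional representations

Let $X$ have canonical triplet $(\gamma,\sigma^2,\Pi)$, with truncation at $|x|\le1$. Write $\overline\Pi^\pm$ for the positive and negative tails of $\Pi$, and $\overline\Pi=\overline\Pi^++\overline\Pi^-$. Put
$$\nu(x)=\gamma-\int_{x<|z|\le1}z\,\Pi(dz),\qquad V(x)=\sigma^2+\int_{|z|\le x}z^2\,\Pi(dz),$$
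where the first integral is read as $-\int_{1<|z|\le x}$ if $x>1$.

We treat small and large times together, letting $t\to L$ with $L\in\{0,\infty\}$. We assume $\overline\Pi(0+)=\infty$ if $L=0$, and $\overline\Pi(x)>0$ for all $x$ if $L=\infty$. The letters $c,C$ denote positive constants whose values may change.

As in [5], $\widetilde{\Delta X}{}^{(r)}_t$ is the jump of $r$th largest modulus up to time $t$, with ties ordered uniformly at random, and $\Delta X^{(r)}_t$ is the $r$th largest positive jump. Removing the first $r$ of these jumps from $X_t$ gives ${}^{(r)}\widetilde X_t$ and ${}^{(r)}X_t$, respectively. Fix $r\ge1$ and set
$$R_t=\frac{{}^{(r-1)}\widetilde X_t}{|\widetilde{\Delta X}{}^{(r)}_t|},\qquad R_t^+=\frac{{}^{(r-1)}X_t}{\Delta X^{(r)}_t}.$$
For $r=1$ these are $X_t/\sup_{s\le t}|\Delta X_s|$ and $X_t/\sup_{s\le t}\Delta X_s$. For compound Poisson processes we ignore the event that the denominator vanishes, since its probability tends to $0$ as $t\to\infty$.

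### 2.1. Conditioning on the $r$th largest jump

Let $y(v)=\inf\{x>0:\overline\Pi(x)\le v\}$. Let $\epsilon(v)\in[-1,1]$ be the mean, under $\Pi$, of the sign of a jump of modulus $y(v)$. Define
$$N(v)=\gamma-\int_{\overline\Pi(1)}^v\epsilon(u)y(u)\,du,\qquad M(v)=\sigma^2+\int_v^\infty y(u)^2du.$$
Thus $N(\overline\Pi(x))=\nu(x)$ and $M(\overline\Pi(x))=V(x)$.

More generally, a *profile* is a quadruple $(y,\epsilon,N,M)$ in which $y\ge0$ is nonincreasing and right-continuous, $|\epsilon|\le1$, and $N$ and $M\ge0$ are locally absolutely continuous with $N'=-\epsilon y$ and $M'=-y^2$. Its *reflection* is $(y,-\epsilon,-N,M)$. Where $y>0$, put
$$b=N/y,\qquad B=M/y^2,\qquad w_\lambda=\cosh\lambda+\epsilon\sinh\lambda,$$
$$g_\lambda(v)=\lambda b(v)+\tfrac12\lambda^2B(v)+\int_v^\infty\big[w_s(u)-1-\epsilon(u)s-\tfrac12s^2\big]_{s=\lambda y(u)/y(v)}\,du .$$
Let $T^v_t$ be infinitely divisible with $Ee^{\lambda T^v_t}=e^{tg_\lambda(v)}$. It has mean $tb(v)$ and variance $tB(v)$, and its Lévy measure lives on $[-1,1]$.

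Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process. By [5], Lemma 1 and Theorem 2.1, the ordered jumps are distributed as $\eta_iy(\Gamma_i/t)$, where the signs $\eta_i$ are conditionally independent with means $\epsilon(\Gamma_i/t)$. Given $\Gamma_r=tv$, the ratio $R_t$ is distributed as $\eta_r+T^v_t$, with independent summands. The same construction works when $\Pi$ is finite. Hence, for real or imaginary $\lambda$,
$$Ee^{\lambda R_t}=\int w_\lambda(v)\,e^{tg_\lambda(v)}\,\frac{t^rv^{r-1}e^{-tv}}{(r-1)!}\,dv.\tag{2.1}$$
For a general profile, this formula defines the law of $R_t$.

For $v<v'$ and $\rho=y(v')/y(v)$, the definitions give
$$g_\lambda(v)=g_{\rho\lambda}(v')+\int_v^{v'}\big(w_{\lambda y(u)/y(v)}(u)-1\big)du,\tag{2.2}$$
$$|b(v)|\le\rho|b(v')|+v'-v,\qquad (v'-v)\rho^2\le B(v)\le\rho^2B(v')+v'-v.\tag{2.3}$$
For nonnegative summands, an inequality like the first one in (2.3) is also used in [16].

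*Rescaling by $s>0$* corresponds to replacing $X$ by $X_{s\,\cdot}/y(1/s)$. It replaces $y$ by $y(\cdot/s)/y(1/s)$, $\epsilon$ by $\epsilon(\cdot/s)$, and each $f\in\{b,B,g_\lambda\}$ by $sf(\cdot/s)$. It turns $R_t$ into $R_{st}$. An index $k$ will indicate rescaling by $t_k$.

### 2.2. Stable profiles

A profile is *stable* if $y(v)=Cv^{-1/\alpha}$ with $0<\alpha<2$, $M(\infty)=0$, and $b(v)=av$ for some real $a$. Then $\epsilon=a(1-\alpha)/\alpha$ a.e. and $B(v)=\alpha v/(2-\alpha)$. These are the profiles of the strictly stable processes with jumps. The case $\alpha=1$ is a symmetric Cauchy process with arbitrary drift. For a stable profile, (2.1) gives
$$Ee^{i\theta R_t}=\frac{w_{i\theta}}{\psi(i\theta)^r},\qquad \psi(\lambda)=1-a\lambda-\alpha\int_0^1(w_{\lambda s}-1-\epsilon\lambda s)\,s^{-1-\alpha}ds,\tag{2.4}$$
$$ER_t^2=1+r\Big\{\frac{\alpha}{2-\alpha}+\Big(r-1+\frac2\alpha\Big)a^2\Big\}.\tag{2.5}$$

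**Lemma 1.** *Among stable profiles, the law of $|R_t|$ determines $\alpha$ and $|a|$.*

*Proof.* The law determines the meromorphic function $\Phi(\lambda)=\sum_\pm w_{\pm\lambda}\psi(\pm\lambda)^{-r}$. Put $p=(1+\epsilon)/2$. If $p>0$, Laplace's method gives, as $\lambda\to+\infty$,
$$\psi(\lambda)=-\alpha p\,e^\lambda\lambda^{-1}\big(1+(1+\alpha)\lambda^{-1}+O(\lambda^{-2})\big).$$
If $p=0$, then $\alpha\ne1$ and $\psi(\lambda)=\Gamma(1-\alpha)\lambda^\alpha+o(1)$. The same holds for $\psi(-\lambda)$ with $1-p$ in place of $p$. So, if $0<p<1$ or $r\le2$,
$$|\Phi(\lambda)|=C\lambda^re^{(1-r)\lambda}\big(1-r(1+\alpha)\lambda^{-1}+O(\lambda^{-2})\big).$$
In the remaining case, $|\Phi(\lambda)|\sim Ce^{-\lambda}\lambda^{-r\alpha}$. The exponential rate distinguishes these cases, and each expansion determines $\alpha$. Then (2.5) determines $|a|$. ∎

## 3. $X$ normalised by its jumps of largest modulus

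Our main result is the following. Its conditions do not involve $r$.

**Theorem 1.** *The ratio $|R_t|$ converges in distribution in $[0,\infty]$ as $t\to L$ if and only if one of the following holds.*

(a) *$\overline\Pi$ is slowly varying at $L$ and, when $L=0$, $X$ is of bounded variation with drift $0$. The limit is then $1$.*

(b) *There is a nonstochastic $c_t>0$ such that $X_t/c_t$ converges in distribution to $S_1$, where $S$ is a strictly stable process of index $\alpha\in(0,2)$ with nonzero Lévy measure. Then $R_t$ converges to the continuous law (2.4).*

(c) *$\big(x|\nu(x)|+V(x)\big)/\big(x^2\overline\Pi(x)\big)\to\infty$ as $x\to L$. The limit is then $\infty$.*

For $L=0$, condition (c) says that $X$ is relatively stable or attracted to normality ([5], Theorem 8 and Remark 5). Theorems 2 and 8 of [5] concern the limits $1$ and $\infty$, for $r=1$. Theorem 1 identifies every other limit. In particular, no other constant can occur, and a limit cannot have only part of its mass at $\infty$.

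### 3.1. The two extreme cases

Put $q(v)=(|b(v)|+B(v))/v$. Limits of $q$ are taken as $v\to1/L$.

**Lemma 2.** *Condition* (c), *$q\to\infty$, and $|R_t|\to\infty$ in probability are equivalent. If $|R_t|$ converges in distribution in $[0,\infty]$ and $\limsup q=\infty$, then they hold.*

*Proof.* Along any sequence of pairs $(t,v)$ with $tvq(v)\to\infty$, we have $|T^v_t|\to\infty$ in probability. This follows from the central limit theorem if $tB(v)\to\infty$, and from Chebyshev's inequality if $tB(v)$ is bounded. So $q\to\infty$ implies $|R_t|\to\infty$.

By (2.3), $vq(v)+2v$ is nondecreasing. If $q(v_k)\le C$ with $v_k\to1/L$, take $t_k=1/v_k$. On $\{\Gamma_r\le1\}$ the conditional mean and variance of $R_{t_k}$ are bounded, so $|R_{t_k}|$ does not tend to $\infty$.

If instead $q(v_k)\to\infty$, take $t_k=h/v_k$ with $h>0$. For $s\ge h$ we have $sq(s/t_k)\ge hq(v_k)-2s\to\infty$. So a limit law has mass at least $P(\Gamma_r\ge h)$ at $\infty$, and $h$ is arbitrary.

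Finally, put $\Theta(x)=|\nu(x)|/x+V(x)/x^2$. For $u<\overline\Pi(x)$ we have $y(u)>x$, so $uq(u)\le|N(u)|/x+M(u)/x^2$. Letting $u\uparrow\overline\Pi(x)$ shows that $q\to\infty$ implies (c). Conversely, given $v$, let $x=y(v)$. Then $y=x$ on $[v,\overline\Pi(x-))$, whence $vq(v)\ge\Theta(x-)$ and $q(v)\ge\Theta(x-)/\overline\Pi(x-)$. ∎

**Lemma 3.** *Condition* (a) *is equivalent to $q\to0$. It implies $R_t=\eta_r+o_P(1)$.*

*Proof.* Slow variation of $\overline\Pi$ is equivalent to $y(Kv)/y(v)\to0$ for all $K>1$ ([2], Theorem 2.4.7). By (2.3), this follows from $q\to0$.

Suppose it holds, and fix $K>1$. Near $1/L$ we have $y(Kv)\le y(v)/(2K)$. Summing over the intervals $[K^jv,K^{j+1}v]$ and then letting $K\downarrow1$ gives $\int_v^{v_1}y=o(vy(v))$. Here $v_1=\infty$ if $L=0$, and $v_1$ is fixed and small if $L=\infty$.

If $L=\infty$, then also $vy(v)\to\infty$, so $q\to0$. If $L=0$, then $vy(v)\to0$, so $q\to0$ exactly when $\sigma^2$ and the drift $N(\infty)$ vanish. The last assertion follows from Chebyshev's inequality. ∎

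### 3.2. Second moments and rescaled limits

**Lemma 4.** *Suppose $|R_t|\to R^*$ in distribution and $\limsup q<\infty$. Then either $q\to0$ or, for all $v$ near $1/L$,*
$$cv\le B(v)\le|b(v)|+B(v)\le Cv.\tag{3.1}$$

*Proof.* Let $q$ be bounded on the neighbourhood $I$ of $1/L$. On the event $\{\Gamma_r/t\in I\}$, whose probability tends to $1$, the conditional fourth moment of $R_t$ is at most $C(1+\Gamma_r)^4$. Hence
$$E(R_t^2;\Gamma_r/t\in I)\to E(R^*)^2=:1+r\kappa<\infty.$$
The conditional second moment is $1+2t\epsilon b+tB+t^2b^2$.

Rescale by any $t_k\to L$. Along a subsequence, $b_k^2$, $2\epsilon_kb_k$ and $B_k$ converge weakly in $L^2_{\rm loc}$, say to $Q$, $H$ and $\bar B$. Taking $t=\tau t_k$ gives
$$\int_0^\infty\tau^rv^{r-1}e^{-\tau v}\big(\tau(H+\bar B)+\tau^2Q\big)dv=r!\,\kappa,\qquad\tau>0.$$
By uniqueness of Laplace transforms,
$$v^{r-1}Q(v)+\int_0^vu^{r-1}(H+\bar B)\,du=\frac{\kappa v^{r+1}}{r+1}\quad\text{for a.e. }v.\tag{3.2}$$

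Suppose $B_k(1)\to0$. By (2.3), $y_k(1+h)\to0$ for each $h>0$, and so $b_k(1)\to0$. Again by (2.3), $Q\le(1-v)^2$ and $|H+\bar B|\le3(1-v)$ on $(0,1)$. Thus the function
$$\frac{\kappa v^{r+1}}{r+1}-\int_0^vu^{r-1}(H+\bar B)\,du$$
has left derivative $\kappa$ at $1$. By (3.2) it is $O((1-v)^2)$ as $v\uparrow1$. Therefore $\kappa=0$.

Conversely, suppose $\kappa=0$. Since $v^{r-1}y^{-2}$ is nondecreasing, we have, as measures,
$$d(v^{r-1}b^2)\ge v^{r-1}y^{-2}\,d(N^2)=-2v^{r-1}\epsilon b\,dv.$$
It follows that $v^{r-1}Q+\int_0^vu^{r-1}H\,du\ge0$ a.e. Now (3.2) forces $\bar B=0$, so $B_k\to0$ in $L^1_{\rm loc}$. By (2.3), $B_k(1)\to0$.

Thus $\liminf B(v)/v=0$ implies $\kappa=0$. This in turn implies $B(v)/v\to0$ and $b(v)/v\to0$. ∎

Call a profile *invariant* if $y>0$, (3.1) holds on all of $(0,\infty)$, and the law of $|R_t|$ does not depend on $t$. For such a profile $M'\le-M/(Cv)$, so $M(\infty)=0$.

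**Lemma 5.** *Let a profile satisfy* (3.1) *near $1/L$, and let $|R_t|\to R^*$ in distribution as $t\to L$. Every sequence $t_k\to L$ has a subsequence along which the rescaled profiles converge to an invariant profile, for which $|R_t|$ has the law of $R^*$.*

*Here $\epsilon_k$ converges weakly, and $N_k,M_k$ converge locally uniformly. At each continuity point $v$ of the limit of $y_k$, both $y_k(v)$ and $g_{k,\lambda}(v)$ converge, the latter locally uniformly in $\lambda\in\mathbb C$.*

*Proof.* By (2.3) with $v'=(1+c/2)v$, and (3.1), the ratio $y(v')/y(v)$ is bounded below. So the $y_k$ are locally bounded away from $0$ and $\infty$. Also $N_k(1)$ and $M_k(1)$ are bounded. Helly's theorem and weak compactness give a limit profile, and it satisfies (3.1) everywhere.

The part of the integral defining $g_{k,\lambda}(v)$ over $u>K$ is $O(B_k(v)y_k(K)/y_k(v))$. By (2.3), this is small for large $K$, uniformly in $k$. So $g_{k,\lambda}(v)$ converges as stated. Passing to the limit in (2.1), with $\lambda$ imaginary, shows that $R_{\tau t_k}$ converges in distribution to the ratio at time $\tau$ of the limit profile, for every $\tau>0$. ∎

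### 3.3. Invariance forces stability

**Theorem 2.** *Every invariant profile is stable.*

*Proof.* Primes denote derivatives in $v$, and dots denote derivatives in $\lambda$. Put
$$z_\lambda(v)=v-g_\lambda(v),\qquad W_\lambda(v)=\int_0^vru^{r-1}w_\lambda(u)\,du,\qquad\phi(\lambda)=E\cosh\lambda R_t .$$
By (3.1), $g_\lambda(v)$ and all its $\lambda$-derivatives are $O(v)$, locally uniformly in $\lambda$.

*Step 1: an identity between measures.* The function $\lambda\mapsto z_\lambda(v)$ is concave, $z_0(v)=v$, and $g_\lambda+g_{-\lambda}\ge\lambda^2B$. So there is a largest $\ell\in(0,\infty)$ such that $z_\ell\ge0$ and $z_{-\ell}\ge0$ everywhere. Moreover,
$$z_\lambda(v)\ge(1-|\lambda|/\ell)v,\qquad|\lambda|\le\ell.\tag{3.3}$$
For $|\lambda|<\ell$, therefore, $\phi(\lambda)<\infty$. Since $\phi$ does not depend on $t$, (2.1) and uniqueness of Laplace transforms give
$$\sum_\pm\int\mathbf 1\{z_{\pm\lambda}(v)\le x\}\,dW_{\pm\lambda}(v)=2\phi(\lambda)x^r,\qquad x>0.\tag{3.4}$$

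*Step 2: the derivative of $z_\lambda$ is positive.* Let $v$ be a point of differentiability of $y$ and a Lebesgue point of $\epsilon$. Almost every $v$ is such a point. Put $m=-y'/y$. By (2.2), for all $\lambda$,
$$z_\lambda'(v)=w_\lambda(v)-m(v)\,\lambda\,\dot g_\lambda(v).\tag{3.5}$$
This cannot vanish when $|\lambda|<\ell$. Otherwise $z_\lambda$ would map $[v-h,v+h]$ into an interval of length $o(h)$, contrary to (3.4).

But (3.5) is continuous in $\lambda$ and equals $1$ at $\lambda=0$. Hence $z'_\lambda(v)>0$ for all $|\lambda|<\ell$. Adding the inequalities for $\lambda$ and $-\lambda$ gives $m\lambda^2B\le\cosh\lambda$. So $m(v)\le C/v$ a.e.

*Step 3: $y$ is locally Lipschitz.* Identity (3.2) holds with $Q=b^2$, $H=2\epsilon b$ and $\bar B=B$. By right-continuity it holds for all $v$, so $b^2$ is locally Lipschitz. Differentiating it, and using $b'=-\epsilon+mb$ a.e., gives
$$B+\Big(\frac{r-1}{v}+2m\Big)b^2=\kappa v\quad\text{a.e.}\tag{3.6}$$
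Thus $|B-\kappa v|\le Cb^2/v$ a.e., and by right-continuity everywhere.

Fix $v_1>0$. If $b(v_1)\ne0$, then $y^2=N^2/b^2$ is Lipschitz near $v_1$. If $b(v_1)=0$, then $b^2(v)=O(|v-v_1|)$. Hence $B(v)-B(v_1)=O(|v-v_1|)$, and the same estimate holds for $y^2=M/B$.

So the monotone function $y$ has finite Dini derivatives at every point, and therefore has no singular part. By Step 2 it is locally Lipschitz. By (2.2), so is $z_\lambda$.

It follows that $z_\lambda$ is an increasing homeomorphism of $(0,\infty)$ for $|\lambda|<\ell$, and that $z_{\pm\ell}$ are nondecreasing. Identity (3.4) becomes
$$W_\lambda(v)+W_{-\lambda}(u)=2\phi(\lambda)z_\lambda(v)^r\quad\text{whenever }z_{-\lambda}(u)=z_\lambda(v).\tag{3.7}$$

It now suffices to prove that $y$ is a power function. Indeed, $B/v$ and $vm$ are then constant. By (3.6) and continuity, $b/v$ is constant too.

*Step 4: one of $z_\ell$, $z_{-\ell}$ vanishes identically.* Suppose $\phi$ stayed bounded as $\lambda\uparrow\ell$. Then (3.7) would give $z_{\pm\ell}(v)\ge cv$, contradicting the maximality of $\ell$. So $\phi(\lambda)\to\infty$. In particular, $\ell$ is determined by the law of $|R_t|$.

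If $z_\ell(v_1)>x$ and $z_{-\ell}(v_1)>x$ for some $v_1$ and $x>0$, then (3.4) gives $\phi(\lambda)x^r\le e^\ell v_1^r$ for $\lambda$ near $\ell$. This is impossible. By monotonicity, and after reflection if necessary, $z_\ell\equiv0$.

Write $w=w_\ell$, $W=W_\ell$, $D=\dot g_\ell$, $D_2=\ddot g_\ell$ and $\lambda=\ell-\delta$. By convexity $v/\ell\le D\le Cv$. By Taylor's theorem and (3.5),
$$z_\lambda=\delta D-\tfrac12\delta^2D_2+O(\delta^3v),\qquad m=\frac{w}{\ell D}\ \text{ a.e.}\tag{3.8}$$
In particular $c\le vm\le C$, so $y$ is a homeomorphism of $(0,\infty)$.

*Step 5: if also $z_{-\ell}\equiv0$, the profile is stable.* In this case
$$v=\int_v^\infty\big(\cosh(\ell y(u)/y(v))-1\big)du.$$
By Fubini's theorem, the inverse $G$ of $y$ satisfies
$$G(x)\cosh\ell=\ell\int_0^1\sinh(\ell s)\,G(xs)\,ds,\qquad x>0.$$
We use Deny's theorem [8]: if the support of a positive measure $\mu$ generates $\mathbb R$, then every nonnegative continuous solution of $f=f*\mu$ is a mixture of exponential solutions. In logarithmic coordinates, this shows that $G$ is a mixture of powers $x^{-\alpha}$ solving the equation. At most one power does so, since $\int_0^1\sinh(\ell s)s^{-\alpha}ds$ is strictly increasing in $\alpha$ where finite. Hence $y$ is a power function.

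*Step 6: suppose that, for some $C_0\in(0,\infty)$,*
$$2\delta^r\phi(\ell-\delta)\to C_0\ \text{ as }\delta\downarrow0,\qquad W=C_0D^r.\tag{3.9}$$
*Then $z_{-\ell}>0$ and the profile is stable.*

Let $u$ and $v$ be related as in (3.7). By (3.8) and (3.9), $W_{-\lambda}(u)=o(v^r)$ as $\delta\downarrow0$, uniformly in $v$. So $u/v\to0$ uniformly. By (3.3),
$$z_{-\ell}(u)\ge z_{-\lambda}(u)-C\delta u\ge\delta(v/\ell-Cu).$$
Fixing a small $\delta$ yields $z_{-\ell}(u)\ge cu$ for all $u$.

For $\zeta>0$, choose $u(\zeta)$ with $z_{-\ell}(u(\zeta))=\zeta$. The function $h(\zeta)=W_{-\ell}(u(\zeta))/\zeta^r$ is bounded. Next, by (3.8) and (3.9), uniformly in $v$,
$$\frac{W_\lambda(v)}{z_\lambda(v)^r}=\frac{C_0}{\delta^r}\big(1+\delta J(v)+O(\delta^2)\big),\qquad J=\frac{rD_2}{2D}-\frac{\dot W_\ell}{W}.$$
The function $J$ is continuous, and $D=(W/C_0)^{1/r}$ is a homeomorphism of $(0,\infty)$.

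Fix $x>0$ and take $u=u(\delta x)$ in (3.7). Then $z_{-\lambda}(u)=\delta x(1+O(\delta))$, so the corresponding $v$ tends to $D^{-1}(x)$. Dividing (3.7) by $z_\lambda(v)^r$ gives
$$\delta^{r-1}\big(2\phi(\lambda)-C_0\delta^{-r}\big)=C_0J(D^{-1}(x))+\delta^{r-1}h(\delta x)+o(1).$$
The left side does not involve $x$. If $r\ge2$, it follows that $J$ is constant. If $r=1$, then
$$h(\delta x)-h(\delta)\to C_0\{J(D^{-1}(1))-J(D^{-1}(x))\}.$$
Summing along a geometric sequence of $\delta$'s with ratio $\min(x,1/x)$, and using the boundedness of $h$, shows that this limit is $0$. So $J$ is constant for every $r$.

Put $\beta=1/\sinh\ell$ and $f=D/v$, so that $\beta<1/\ell\le f\le C$. We have $\dot w_\ell=w\coth\ell-\beta$ and $\dot W_\ell=W\coth\ell-\beta v^r$. Differentiate the integrated form of (3.5) in $\lambda$. Using (3.8), (3.9) and the constancy of $J$, we find, for some real constant $K$,
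$$D'=m(D+\ell D_2)-\dot w_\ell=\beta+w\Big(K-\frac{2\beta}{rC_0f^r}\Big)\quad\text{a.e.}$$
Differentiating $W=C_0D^r$ gives $w=C_0f^{r-1}D'$. Hence
$$D'P(f)=\beta,\qquad P(f):=1-KC_0f^{r-1}+\frac{2\beta}{rf}.$$
Since $D'=w/(C_0f^{r-1})$ is bounded, $P$ is bounded away from $0$ on the range of $f$. Therefore $f$ solves
$$vf'=\beta/P(f)-f,$$
which is a smooth autonomous equation in $\log v$. Being bounded, $f$ is monotone, and its limits at $0$ and $\infty$ are equilibria. They thus satisfy
$$KC_0=f^{-r}\big(f-\beta+2\beta/r\big).$$
The right side has derivative $f^{-r-1}\{(1-r)f+(r-2)\beta\}$, which is negative for $f>\beta$. So the two limits coincide and $f$ is constant. Then $w=C_0f^r$ and $vm=w/(\ell f)$ are constant, and $y$ is a power function.

*Step 7: there are no other cases.* Let $v_0=\sup\{v:z_{-\ell}(v)=0\}$, with $\sup\emptyset=0$. Step 5 covers $v_0=\infty$, so suppose $v_0<\infty$.

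For fixed $v$, the $u$ in (3.7) satisfies $\limsup_{\delta\downarrow0}u\le v_0$. So every limit point of $2\delta^r\phi(\ell-\delta)$ lies between $W(v)/D(v)^r$ and $(W(v)+e^\ell v_0^r)/D(v)^r$. Letting $v\to\infty$ shows that a limit $C_0\in(0,\infty)$ exists, and that
$$0\le C_0D^r-W\le e^\ell v_0^r.$$
If $v_0=0$, Step 6 applies.

Suppose $0<v_0<\infty$, and apply Lemma 5 with both values of $L$. Both limit profiles are invariant, have the same $\phi$ and $\ell$ as the original, and satisfy $z_\ell\equiv0$. The limit for $L=\infty$ has $z_{-\ell}\equiv0$, so it is stable by Step 5. The limit for $L=0$ satisfies (3.9), so by Step 6 it is stable with $z_{-\ell}>0$. By Lemma 1 they agree up to reflection and a constant factor in $y$. This is a contradiction. ∎

### 3.4. Completion of the proof

*Proof of Theorem 1.* Lemmas 2 and 3 give the sufficiency of (c) and (a). Under (b), $X_{t\,\cdot}/c_t$ converges to $S$ in the Skorokhod topology ([11], Theorem 15.17). Almost surely $S$ has no two jumps of equal modulus, so $R_t$ converges by the continuous mapping theorem (compare [10]). The limit law is continuous because, for $S$, each $T^v_t$ has infinite Lévy measure.

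Conversely, suppose $|R_t|$ converges in distribution, and that neither (a) nor (c) holds. By Lemmas 2–4, (3.1) holds near $1/L$. By Lemma 5 and Theorem 2, every sequence $t_k\to L$ has a subsequence along which the rescaled profiles converge to a stable profile with $y(1)=1$. By Lemma 1, its parameters $\alpha$ and $|a|$ do not depend on the subsequence.

In particular $|b(v)|/v\to|a|$. If $a\ne0$, the continuous function $N$ has constant sign near $1/L$, so the sign of $a$ is fixed as well. The limit profile is therefore unique.

The characteristic exponent of $X_{t_k}/y(1/t_k)$ is
$$g_{k,i\theta}(1)+\int_0^1\big(w_{k,\,i\theta y_k(u)}(u)-1\big)du.$$
It converges to the corresponding expression for the limit profile. This proves (b), with $c_t=y(1/t)$. ∎

The signed ratios follow easily. For $r=1$, part (i) below concerns Darling's ratio.

**Corollary 1.** (i) *The ratio ${}^{(r-1)}\widetilde X_t/\widetilde{\Delta X}{}^{(r)}_t$ converges in distribution to a finite random variable if and only if* (a) *or* (b) *holds. In case* (a) *the limit is $1$.*

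(ii) *$R_t$ converges in distribution to a finite random variable if and only if either* (b) *holds, or* (a) *holds and $\overline\Pi^+(x)/\overline\Pi(x)$ has a limit $p$ as $x\to L$. In the second case the limit equals $1$ with probability $p$ and $-1$ otherwise.*

*Proof.* Both ratios have modulus $|R_t|$, so (a) or (b) is necessary. Under (b), both converge by the continuous mapping theorem. Under (a), Lemma 3 proves (i) and reduces (ii) to the convergence of $P(\eta_r=1)$.

By uniqueness of Laplace transforms, $P(\eta_r=1)\to p$ if and only if $(1+\epsilon(\cdot/t))/2\to p$ weakly. This is equivalent to $\frac12\int_0^v(1+\epsilon)\,du=(p+o(1))v$ as $v\to1/L$. The left side equals $\overline\Pi^+(x)$ at $v=\overline\Pi(x)$, and slow variation gives $\overline\Pi(x-)\sim\overline\Pi(x)$. ∎

## 4. $X$ normalised by its large positive jumps

The next theorem extends Theorem 3 of [5] from the limit $1$ to all finite limits.

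**Theorem 3.** *Assume $\overline\Pi^+(0+)=\infty$ if $L=0$, and $\overline\Pi^+(x)>0$ for all $x$ if $L=\infty$. Then $R^+_t$ converges in distribution to a finite random variable if and only if one of the following holds.*

(a$^+$) *Condition* (a) *holds and $\overline\Pi^-(x)/\overline\Pi^+(x)\to0$ as $x\to L$. The limit is then $1$.*

(b$^+$) *Condition* (b) *holds and $S$ has positive jumps. The limit is then the corresponding ratio for $S$.*

*Proof.* Under (a$^+$), the proof of Corollary 1 shows that the $r$ jumps of largest modulus are positive with probability tending to $1$. On that event $R_t^+=R_t$, and $R_t\to1$. Under (b$^+$), use the continuous mapping theorem.

For the converse, second moments are not available, and we argue differently. Now let $y$ be the inverse of $\overline\Pi^+$. Let $T^v$ be the Lévy process obtained from $X$ by removing the jumps with quantile labels $u<v$ and dividing by $y(v)$. Write $Ee^{\lambda T^v_t}=e^{tg_\lambda(v)}$ for $\operatorname{Re}\lambda\ge0$, and $z_\lambda=v-g_\lambda$.

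By [5], Theorem 2.1(ii), $R^+_t-1$ has the law of $T_t:=T_t^{\Gamma_r/t}$. For $v<v'$ and $\rho=y(v')/y(v)$,
$$g_\lambda(v)=g_{\rho\lambda}(v')+\int_v^{v'}\big(e^{\lambda y(u)/y(v)}-1\big)du.\tag{4.1}$$
Thus $T^v_t$ has the law of $\rho T_t^{v'}$ plus a Poisson number, with mean $t(v'-v)$, of terms in $[0,1]$. Suppose that $T_t\to T$ in distribution, with $T$ finite.

*Step 1: tightness.* Take $t=1/v$ and $h,K>0$. There is a $v'\in[v,(1+h)v]$ with
$$P(|T^{v'}_t|>K)\le P(|T_t|>K)/P(1\le\Gamma_r\le1+h).$$
By (4.1), $T^v_{1/v}$ is therefore tight as $v\to1/L$, and it tends to $0$ in probability if $T=0$.

The Lévy measures of these variables vanish on $(1,\infty)$. So, along weakly convergent subsequences, their Laplace exponents converge locally uniformly on $[0,\infty)$. Consequently
$$\omega(\lambda):=\limsup_{v\to1/L}\ \sup_{0\le\mu\le\lambda}|g_\mu(v)|/v\to0\quad\text{as }\lambda\downarrow0.$$

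*Step 2: a Tauberian estimate.* Fix $\lambda>0$ with $\omega(2\lambda)<1$. For a suitable neighbourhood $I$ of $1/L$, the expectation $E(e^{2\lambda T_t};\Gamma_r/t\in I)$ is bounded. Hence
$$E(e^{\lambda T_t};\Gamma_r/t\in I)\to Ee^{\lambda T}=:\chi(\lambda)^r.$$
Karamata's Tauberian theorem ([2], Section 1.7) gives
$$\int_I\mathbf 1\{z_\lambda(v)\le x\}\,rv^{r-1}dv\sim\chi(\lambda)^rx^r,\qquad x\to1/L.\tag{4.2}$$
Let $2\omega(\lambda)<h<1/2$ and $I_x=[(1-h)x,(1+h)x]$. For $x$ near $1/L$, the condition $z_\lambda(v)\le x$ holds at points of $I$ to the left of $I_x$ and fails at those to its right. So (4.2) implies
$$\inf_{I_x}g_\lambda-o(x)\le(\chi(\lambda)-1)x\le\sup_{I_x}g_\lambda+o(x).\tag{4.3}$$

*Step 3: if $\liminf y(2v)/y(v)=0$, then* (a$^+$) *holds.* Fix $h\in(0,1/2)$. By subdividing the intervals $[v,2v]$, we find $x_k\to1/L$ with
$$y((1+2h)x_k)/y((1+h)x_k)\to0.$$
Use (4.1) with $v'=(1+2h)x_k$ and $v\le(1+h)x_k$, so that $\rho\to0$ uniformly.

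For $t=K/x_k$, this shows that the negative part of $T_t$ tends to $0$ in probability on $\{\Gamma_r\le K\}$. As $K$ is arbitrary, $T\ge0$ a.s.

It also gives $\sup_{I_{x_k}}g_\lambda\le3h(e^\lambda-1)x_k+o(x_k)$. By (4.3), $\chi(\lambda)\le1+3h(e^\lambda-1)$ for small $\lambda$. Jensen's inequality then yields $ET\le3rh$. As $h$ is arbitrary, $T=0$ a.s.

By Step 1, $T^v_{1/v}\to0$, and so $\overline\Pi^-(y(v)/2)=o(v)$. Taking $v=\overline\Pi^+(x)$ gives $\overline\Pi^-(x)=o(\overline\Pi^+(x))$. Moreover, with probability tending to $1$, no negative jump has modulus as large as $\Delta X_t^{(r)}$. On that event $R_t=R_t^+$. So $R_t\to1$, and Theorem 1 gives (a).

*Step 4: otherwise, every rescaled limit of $y$ is a power.* Now $y(2v)\ge cy(v)$ near $1/L$. Any sequence $t_k\to L$ has a subsequence along which $y(\cdot/t_k)/y(1/t_k)\to\hat y$ at continuity points, with $\hat y$ positive, finite and right-continuous. We may also assume that $t_kg_\lambda(1/t_k)\to F(\lambda)$, a convex Laplace exponent with $F(0+)=0$. Tightness and Fatou's lemma give $\int_1^\infty\hat y^2<\infty$.

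By (4.1), $t_kg_\lambda(v/t_k)$ converges a.e. to
$$\hat g_\lambda(v)=F\big(\lambda/\hat y(v)\big)+\int_v^1\big(e^{\lambda\hat y(u)/\hat y(v)}-1\big)du,\tag{4.4}$$
and $|\hat g_\lambda(v)|\le\omega(\lambda)v$. Put $\hat z_\lambda=v-\hat g_\lambda$. Dominated convergence in Step 2 and uniqueness of Laplace transforms give, for small $\lambda$,
$$\int_0^\infty\mathbf 1\{\hat z_\lambda(v)\le x\}\,rv^{r-1}dv=\chi(\lambda)^rx^r,\qquad x>0.\tag{4.5}$$
So (4.3) holds for $\hat g_\lambda$ and every $x$, without error terms. We may let $h\downarrow0$ as $\lambda\downarrow0$.

Either $F'(0+)$ is finite, or $F'(0+)=-\infty$ and $-F$ is concave and increasing near $0$. In both cases, as $\lambda\downarrow0$,
$$F(\lambda s)-F(\lambda s')=O\big(|s-s'|(\lambda+|F(\lambda)|)\big)$$
for $s,s'$ in compact subsets of $(0,\infty)$. Hence, at each continuity point $x$ of $\hat y$,
$$F\Big(\frac{\lambda}{\hat y(x)}\Big)+\frac{\lambda}{\hat y(x)}\int_x^1\hat y(u)\,du=x(\chi(\lambda)-1)+o\big(\lambda+|F(\lambda)|\big).\tag{4.6}$$

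Suppose $F'(0+)$ is finite. Dividing (4.6) by $\lambda$ gives
$$F'(0+)+\int_x^1\hat y(u)\,du=ax\,\hat y(x)$$
for a constant $a$. The left side is strictly decreasing, so $a\ne0$. Solving this equation shows that $\hat y$ is a power function.

Suppose $F'(0+)=-\infty$, and fix a continuity point $x_0$. By (4.6), $F(s\lambda)/F(\lambda)\to x/x_0$ when $s=\hat y(x_0)/\hat y(x)$. These numbers $s$ differ from $1$ for $x\ne x_0$, and tend to $1$ as $x\to x_0$. So the multiplicative group of those $s$ for which a finite positive limit exists is dense. On this group the limit is a monotone homomorphism, hence a power of $s$. Again $\hat y$ is a power function.

In both cases, normalisation and square integrability give $\hat y(v)=v^{-1/\alpha}$ with $0<\alpha<2$.

*Step 5: identification of the limit.* By (4.4), $\hat z_\lambda$ is continuously differentiable. By (4.5) it has no critical point. It is therefore increasing, and (4.5) gives $\hat z_\lambda(v)=v/\chi(\lambda)$.

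Thus $F=1-1/\chi$ and $\hat g_\lambda(v)=vF(\lambda)$ for small $\lambda$. By analyticity, the second identity extends to $\operatorname{Re}\lambda\ge0$. Differentiating it at $v=1$ gives
$$\lambda F'(\lambda)/\alpha=F(\lambda)+e^\lambda-1.$$
So $F$ and $\alpha$ are determined by the law of $T$, and do not depend on the subsequence.

It follows that $X_t/y(1/t)$ converges in distribution, with limiting exponent
$$\Psi(\theta)=F(i\theta)+\int_0^1\big(e^{i\theta u^{-1/\alpha}}-1\big)du.$$
The identity $\hat g_{i\theta}(v)=vF(i\theta)$ says that $\Psi(v^{1/\alpha}\theta)=v\Psi(\theta)$. The limit is strictly stable and has positive jumps, which is (b$^+$). ∎

**Remark 1.** Unlike Theorem 1, Theorem 3 does not classify limits with mass at infinity. Here the mass can split. If $X$ is symmetric and satisfies (a), then $X_t/\sup_{s\le t}\Delta X_s$ has a limit equal to $1$ or $-\infty$, each with probability $1/2$. For $r=1$ and $L=0$, the limits $+\infty$ and $-\infty$ are treated in [5], Theorem 7 and Remark 3.

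## 5. Related large time results

The case $L=\infty$ includes compound Poisson processes, so it yields the two-sided converse of Darling's theorem.

**Corollary 2.** *Let $\xi_1,\xi_2,\dots$ be i.i.d. real random variables with unbounded support. The ratio*
$$\frac{|\xi_1+\dots+\xi_n|}{\max_{i\le n}|\xi_i|}$$
*converges in distribution to a finite random variable if and only if one of the following holds: $P(|\xi_1|>x)$ is slowly varying at $\infty$; or $(\xi_1+\dots+\xi_n)/c_n$ converges in distribution, for some $c_n>0$, to a nondegenerate strictly stable law of index less than $2$.*

*Proof.* Suppose the ratio converges. Replacing $n$ by an independent Poisson variable with mean $t\to\infty$ does not change the limit. So the compound Poisson process with jumps $\xi_i$ satisfies (a) or (b) of Theorem 1. Condition (a) is slow variation of the tail. Condition (b) says that $n(Ee^{i\theta\xi_1/c_n}-1)$ converges to a strictly stable exponent, which gives the second alternative.

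Sufficiency is classical. In the first case, apply the theorem of Darling [7] (see also [15]) to the $|\xi_i|$. In the second, use the stable invariance principle and the continuous mapping theorem. ∎
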